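\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title[Sharp Thresholds for Local Models]{Terminal Singularities and Sharp Thresholds for Local Models with Special Parahoric Level Structure}
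\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special fiber of a ramified unitary local model with special parahoric level is known to be normal and Frobenius split, with rational singularities. We show that it is a $\QQ$-factorial Fano variety and that, apart from one explicit family, its singularities are terminal. At every closed point we compute the minimal log discrepancy, the log canonical threshold and the $F$-pure threshold; the three coincide. For all tamely ramified groups and all coweights, we give a sharp lower bound and an exact formula for the minimal log discrepancies at special level.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Motivation and Main Results}
The singularities in the reduction of a Shimura variety with parahoric level are those of its local model, and one wants to know how mild they are. Consider the unitary similitude group of signature $(r,s)$, with $0<s\le r$ and $n=r+s\ge3$, for a ramified quadratic extension of residue characteristic $p\ne2$. There are three special parahoric levels:
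\begin{itemize}
\item[(A)] $n=2m+1$ and $I=\{0\}$;
\item[(B)] $n=2m$ and $I=\{m\}$;
\item[(C)] $n=2m+1$ and $I=\{m\}$.
\end{itemize}
Pappas and Rapoport \cite{PR09} in cases (A) and (B), and Arzdorf \cite{A} in case (C), proved that the special fiber is irreducible, reduced, normal and Frobenius split, with rational singularities.

This theorem has since been extended to other groups and levels \cite{Z,PZ,FHLR,HSY}. At special level, the special fiber is now known to be globally $F$-regular \cite[Thm.~4.1]{FHLR}. Zhu \cite{Z} studied its Gorenstein property, its smooth locus is studied in \cite{Ri,BH}, and Luo \cite{Lu} found its equations in case (A) for $p\ge2s-1$. In birational terms, $F$-regularity gives log terminal singularities; compare \cite{AS}. We replace this qualitative information by exact values. Put
\begin{equation}\label{eq:kappa}
\kappa(r,s)=\begin{cases}
s(r-1)/2&\text{in case (A)},\\
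s(r+1)/2&\text{in cases (B) and (C), for $s$ even},\\
(s+1)r/2&\text{in case (C), for $s$ odd}.
\end{cases}
\end{equation}
The \emph{rank} of a point of the special fiber is the rank of the uniformizer acting on the corresponding subspace $\F$.

\begin{thm}[main theorem]\label{thm:main}
Let $X$ be the geometric special fiber of the local model in case \textup{(A)}, \textup{(B)} or \textup{(C)}.
\begin{enumerate}
\item $X$ is a $\QQ$-factorial Fano variety. It is locally factorial in cases \textup{(B)} and \textup{(C)}.
\item $X$ has terminal singularities, except in case \textup{(A)} with $r=s+1$, where they are not canonical.
\item At a closed point $x$ of rank $j$,
\[\mld(X,x)=\lct(\mm_x)=j(n-j)+\kappa(r-j,s-j).\]
If $p>0$, this number is also the $F$-pure threshold $\fpt(\mm_x)$.
\end{enumerate}
\end{thm}

Parts (2) and (3) are \'etale local, so they carry over to the reductions of the corresponding Shimura varieties. The proof has two steps. We first compute the discrepancies on a Bott--Samelson resolution (Prop.~\ref{prp:canonical}), and then identify each singularity with an explicit cone (Prop.~\ref{prp:cone}).

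The first step applies to any tamely ramified, simply connected, absolutely almost simple group $G$, any special vertex $o$ and any dominant coweight $\mu\ne0$. Let $X_\mu$ be the associated Schubert variety. The geometric special fibers of the local models of \cite{PZ}, for $p\nmid|\pi_1(G_{\rm der})|$ and at a level that stays special over unramified extensions, are products of such varieties. For $\lambda\le\mu$ let $\eta_\lambda$ be the generic point of $X_\lambda$; it has codimension $2\rho(\mu-\lambda)$ in $X_\mu$. Call $(G,o)$ \emph{exceptional} if it is the pair of case (A). In sect.~\ref{ssec:schubert} we define a linear form $h$, which is equal to $\rho$ unless $(G,o)$ is exceptional.

\begin{thm}\label{thm:bound}
For all dominant $\lambda\le\mu$ we have $\mld(X_\mu,\eta_\lambda)\ge h(\mu-\lambda)$. Equality always holds if $G$ is split or $(G,o)$ is exceptional. If $(G,o)$ is not exceptional, $X_\mu$ has canonical singularities. In all cases, $X_\mu$ is terminal if and only if it is smooth in codimension two.
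\end{thm}

The exact value is governed by an explicit sum $\chi_\mu(t)$ over folded galleries, defined in \eqref{eq:chi} and modeled on the Ram--Yip formula \cite{RY} for Macdonald polynomials at $q=1$. Write $P_\lambda(t)$ for the Hall--Littlewood polynomials, and $V_\lambda$ for the irreducible representation with character $P_\lambda(0)$.

\begin{thm}\label{thm:exact}
We have $\chi_{\mu+\mu'}=\chi_\mu\chi_{\mu'}$. There is an expansion $\chi_\mu=\sum_{\lambda\le\mu}c_{\lambda\mu}(t)P_\lambda(t)$, and
\[\mld(X_\mu,\eta_\lambda)=\rho(\mu-\lambda)+\ord_{t=0}c_{\lambda\mu}.\]
The lowest coefficient of $c_{\lambda\mu}$ is the number of divisors computing the minimal log discrepancy at a closed point of the orbit of $\lambda$.

If $(G,o)$ is not exceptional, equality holds in Thm.~\ref{thm:bound} if and only if $V_\lambda$ occurs in the character $\chi_\mu(0)$. For non-split $G$, this is the character of the tensor product given in Prop.~\ref{prp:KR}.
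\end{thm}

For split groups in characteristic zero, the transversal slices have symplectic singularities \cite{KWWY}. In that setting the last two assertions of Thm.~\ref{thm:bound} are known by \cite{Na}, and the lower bound is in the spirit of Kaledin's semismallness theorem \cite{Ka}. Our proof uses no symplectic form. Wildly ramified groups are not treated here.

\subsection*{Structure}
Section~1 fixes notation and recalls the results we use. Section~2 derives the main theorem from its two steps, which are carried out in sections~3 and~4. Section~5 treats general groups and coweights.

\section{Local Models and Schubert Varieties}
Throughout, $k$ is an algebraically closed field.

\subsection{The Local Model}
Let $F=F_0(\pi)$ be a ramified quadratic extension of complete discretely valued fields with perfect residue field of characteristic $\ne2$, where $\pi^2$ is a uniformizer of $F_0$. Give $F^n$ the hermitian form with $\phi(e_i,e_{n+1-j})=\delta_{ij}$. Let $\Lambda_i$ be the lattice spanned by $\pi^{-1}e_1,\dots,\pi^{-1}e_i,e_{i+1},\dots,e_n$, and extend periodically.

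An $R$-point of the naive local model is a family of $\pi$-stable local direct summands $\F_i\subset\Lambda_i\otimes_{\mathcal O_{F_0}}R$ of rank $n$, for $i\in\pm I+n\ZZ$. The family is compatible with inclusions, periodicity and duality, and $\pi\otimes1$ has characteristic polynomial $(T-\pi)^s(T+\pi)^r$ on each member; see \cite[sect.~1]{A}. In our cases $I=\{i\}$, and the family is determined by $\F=\F_i$. The local model is the flat closure of the generic fiber. We denote its geometric special fiber by $X(r,s)$.

\subsection{Schubert Varieties}\label{ssec:schubert}
Let $G$ be a simply connected, absolutely almost simple group over $k(\!(\varpi)\!)$ that splits over a tame extension. Fix a maximal split torus $S$, and take a special vertex $o$ as the origin of its apartment. There is a reduced root system $\Sigma$ such that the walls are the hyperplanes $\{\alpha=i\}$ with $\alpha\in\Sigma^+$ and $i\in\ZZ$. We call $\alpha$ the \emph{direction} of this wall and $\{\alpha>i\}$ its \emph{positive side}. Let $W_0$ be the Weyl group of $\Sigma$, let $\rho=\frac12\sum_{\alpha>0}\alpha$, and let $\mathbb X$ be the lattice of translations induced by the adjoint group. The representations $V_\lambda$ and polynomials $P_\lambda$ belong to the root system $\Sigma^\vee$.

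The chambers of the building are the $k$-points of the affine flag variety $\Fl$. The vertices of a given type are the $k$-points of a partial flag variety $\Gr$. For dominant $\mu\in\mathbb X$, let $X_\mu^\circ\subset\Gr$ be the orbit of the vertex $\mu$ under the parahoric $\mathcal P$ of $o$, and let $X_\mu$ be its closure. We use the following facts \cite{PR08,Ri}.
\begin{itemize}
\item $X_\mu$ has dimension $2\rho(\mu)$ and is the union of the $X_\lambda^\circ$ for dominant $\lambda\le\mu$. In particular, $X_\mu\setminus X_\mu^\circ$ has codimension at least two.
\item $X_\mu$ is normal, and it is Frobenius split if $p>0$ \cite[Thm.~8.4]{PR08}.
\item The chambers containing a given panel form a line $\mathbb P^1\subset\Fl$. The degrees on lines identify $\Pic(\Fl)$ with the free abelian group on the types of panels \cite[Prop.~10.1]{PR08}. Hence $\Pic(\Gr)=\ZZ$, with an ample generator.
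\item The product $U_\lambda$ of the root groups of the affine roots $\psi$ with $\psi(o)\ge0>\psi(\lambda)$ maps isomorphically onto a neighborhood of $\lambda$ in $X_\lambda^\circ$.
\end{itemize}

Let $H$ be a wall of direction $\alpha$. The reductive quotient at a panel in $H$ has a unique root $b_H\in X^*(S)$ that is a positive multiple of $\alpha$. Translating $H$ by $\mathbb X$ does not change $b_H$. Write $\bar\alpha=b_{\{\alpha=0\}}$. The $\bar\alpha$ are the positive roots of the reductive quotient at $o$; let $\bar\rho$ be their half sum. We have $b_H\in\{\bar\alpha,2\bar\alpha,\bar\alpha/2\}$, and $b_H=\bar\alpha$ unless $G$ is an odd unitary group. Put
\[a(H)=\langle\bar\rho,b_H^\vee\rangle>0.\]
Set $\epsilon(\alpha)=\frac12$ if $2\bar\alpha$ is a relative root of $G$, and $\epsilon(\alpha)=1$ otherwise. The value $\frac12$ occurs only for exceptional $(G,o)$. Finally, let
\[h=\tfrac12\sum_{\alpha>0}\epsilon(\alpha)\,\alpha .\]

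For the unitary groups $\mathbb X=\ZZ^m$, and $\Sigma^\vee$ has type $B_m$ for odd $n$ and type $C_m$ for even $n$. Let $\mu_j=(1^j,0^{m-j})$. By \cite{PR09,A}, we have $X(r,s)=X_{\mu_s}$. Its orbits are the $X^\circ_{\mu_j}$ with $0\le j\le s$, where $j\equiv s\bmod2$ in case (B). The orbit $X^\circ_{\mu_j}$ consists of the points of rank $j$ and has dimension $j(n-j)$.

\subsection{Discrepancies and Thresholds}
Let $X$ be a normal variety with $K_X$ $\QQ$-Cartier. A prime divisor $E$ on a normal birational model $f\colon Y\to X$ has log discrepancy $A_X(E)=1+\ord_E(K_Y-f^*K_X)$. For a point $y\in X$, the infimum of $A_X(E)$ over the $E$ with center $\overline{\{y\}}$ is $\mld(X,y)$; at the generic point we set it to $0$. The variety $X$ is terminal (canonical) if $\mld(X,y)>1$ ($\ge1$) whenever $\codim y\ge2$. For closed $x$, the threshold $\lct(\mm_x)$ is the infimum of $A_X(E)/\ord_E(\mm_x)$ over the $E$ centered at $x$.

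Let $p>0$ and $q=p^e$. Let $\nu(q)$ be the largest $i$ such that some $\mathcal O_x$-linear map $F^e_*\mathcal O_x\to\mathcal O_x$ sends an element of $\mm_x^i$ to $1$. Then $\fpt(\mm_x)=\lim\nu(q)/q$. All these invariants are \'etale local.

Let $\sum D_i$ be a simple normal crossing divisor on a smooth variety $D$, and let $\Delta=\sum(1-a_i)D_i$ with $a_i\ge0$. For a point $z\in D$ put
\begin{equation}\label{eq:snc}
A(z)=\codim z+\sum_{D_i\ni z}(a_i-1).
\end{equation}
Every divisor with center $\overline{\{z\}}$ has log discrepancy at least $A(z)$ for $(D,\Delta)$, and the blow-up of $z$ attains this value \cite[sect.~2.1]{Ko}. If all $a_i>0$, no other divisor attains it, as one sees by applying the same bound on the blow-up.

\subsection{Slices}\label{ssec:slices}
Embed $X_\mu$ equivariantly in a smooth $\mathcal P$-variety $Y$. Let $Y'\subset Y$ be a smooth subvariety through $\lambda$ whose tangent space there is complementary to that of $X_\lambda^\circ$. The action map $U_\lambda\times Y'\to Y$ is \'etale at $(1,\lambda)$. Hence so is its base change
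\[U_\lambda\times(Y'\cap X_\mu)\longrightarrow X_\mu .\]
In particular, the scheme $Y'\cap X_\mu$ is normal of dimension $2\rho(\mu-\lambda)$ at $\lambda$.

\section{Special Parahoric Level Structures}
Here are the two steps. A \emph{cone} is a closed subvariety of a vector space that is stable under scalars.

\begin{prp}[first step]\label{prp:canonical}
The divisor $-2K_{X_\mu}$ is Cartier and ample. On the resolution $f\colon D\to X_\mu$ of sect.~\ref{ssec:BS}, whose boundary components $D_i$ are indexed by walls $H_i$, we have
\[f^*K_{X_\mu}=K_D+\sum_i\bigl(1-a(H_i)\bigr)D_i .\]
\end{prp}

\begin{prp}[second step]\label{prp:cone}
At a closed point of rank $j$, the variety $X(r,s)$ is \'etale locally isomorphic to $\A^{j(n-j)}\times N$ at the origin. Here $N$ is a normal cone, and $\omega_N^{[2]}$ is generated by a homogeneous element of degree $2\kappa(r-j,s-j)$. The class group of $N$ is finite in case \textup{(A)} and trivial in cases \textup{(B)} and \textup{(C)}.
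\end{prp}

\begin{proof}[Proof of the main theorem]
The class group of a normal local ring injects into that of any \'etale local extension. So (1) follows from the two propositions.

For (3), put $Z=\A^{j(n-j)}\times N$ and $a=j(n-j)+\kappa(r-j,s-j)$. Then $Z$ is a normal cone and $\omega_Z^{[2]}$ has a generator of degree $2a$. Let $\mm$ be the ideal of the vertex. Its blow-up $\hat Z$ is a line bundle over the exceptional divisor $E$. By homogeneity of the generator, $K_Z$ pulls back to $K_{\hat Z}+(1-a)E$.

The map $(Z\setminus0)\times\A^1\to\hat Z$ is smooth and surjective, and the preimage of $E$ is $(Z\setminus0)\times0$. By Prop.~\ref{prp:canonical} and scaling, $Z$ has, \'etale locally at each point, a log resolution with positive log discrepancies. Applying \eqref{eq:snc} to its product with $\A^1$ shows that $(\hat Z,E)$ is log canonical. For any divisor $E'$ centered at the vertex we get
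\[A_Z(E')=A_{(\hat Z,E)}(E')+a\ord_{E'}(\mm)\ge a\ord_{E'}(\mm)\ge a,\]
with equality throughout for $E'=E$. Thus $\mld=\lct=a$.

For the $F$-pure threshold we use the standard argument for graded rings, cf.\ \cite{STV}. Let $R=k[Z]$ and $q=p^e$. As $q$ is odd, $\operatorname{Hom}_R(F^e_*R,R)\cong F^e_*\omega_R^{[1-q]}$ is free of rank one over $F^e_*R$. Its homogeneous generator $\Phi$ maps $R_{(q-1)a+qi}$ to $R_i$ and kills the other degrees. So $\Phi(\mm^{(q-1)a+1})\subset\mm$. Since $R$ is Frobenius split at the vertex, $\Phi$ is nonzero on $R_{(q-1)a}\subset\mm^{(q-1)a}$. Therefore $\nu(q)=(q-1)a$ for every $q$, and $\fpt(\mm)=a$.

Finally, (3) and Lem.~\ref{lem:orbit} below give $\mld(X,\eta_{\mu_j})=\kappa(r-j,s-j)$, and this is the least value of the minimal log discrepancy on that orbit. For $j<s$ it exceeds $1$, except in case (A) with $(r-j,s-j)=(2,1)$, where it is $\frac12$. This proves (2).
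\end{proof}

\section{The Canonical Class}
In this section $G$, $o$ and $\mu\ne0$ are arbitrary, and $X=X_\mu$.

\subsection{The Resolution}\label{ssec:BS}
Let $C_0$ be the antidominant alcove with vertex $o$. Choose a minimal gallery $C_0,C_1,\dots,C_d=\mu+C_0$; its length is $d=2\rho(\mu)$. At step $i$ it crosses a wall $H_i$, of direction $\alpha_i$, from the negative to the positive side. Put $b_i=b_{H_i}$ and $a_i=a(H_i)$.

Let $D$ be the Bott--Samelson variety of galleries $(g_0=C_0,g_1,\dots,g_d)$ of the same type in the building, where $g_i=g_{i-1}$ is allowed. It is a tower of $\mathbb P^1$-bundles, and the divisors $D_i=\{g_i=g_{i-1}\}$ have simple normal crossings. Let $p_i\colon D\to\Fl$ record $g_i$. Let $f\colon D\to\Gr$ record the vertex of $g_d$ that has the type of $\mu$. No $H_i$ contains $\mu$, so $f$ is birational onto $X$. It is equivariant for the Iwahori subgroup $\mathcal I$ of $C_0$.

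\subsection{Line Bundles}
The following computation adapts the usual one for Bott--Samelson varieties \cite[sect.~2.2]{BK}; see also \cite{AS,Z}. We write Picard groups additively.

\begin{proof}[Proof of Prop.~\ref{prp:canonical}]
Let $\mathcal T_i$ be the tangent bundle of $\Fl$ along the lines of the type of step $i$. Put $\delta_i=D_i-p_{i-1}^*\mathcal T_i$. If $\mathcal E\in\Pic(\Fl)$ has degree $e$ on these lines, then
\begin{equation}\label{eq:step}
p_i^*\mathcal E=p_{i-1}^*\mathcal E+e\,\delta_i .
\end{equation}
Indeed, on the $i$th stage of the tower both sides have the same fiber degree, and they agree on the section $D_i$, whose normal bundle is $p_{i-1}^*\mathcal T_i$. In particular, the relative tangent bundle of that stage is $p_i^*\mathcal T_i=D_i+\delta_i$. Let $\mathcal N$ have degree one on all lines. Summing over $i$ gives
\begin{equation}\label{eq:KD}
-K_D=\sum D_i+p_d^*\mathcal N.
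\end{equation}

For an alcove $C$ and $\xi\in X^*(S)$, let $\M(C,\xi)$ be the homogeneous line bundle on $\Fl$ with weight $\xi$ at $C$. On a line through $C$ with tangent weight $b$, it has degree $\langle\xi,b^\vee\rangle$. We have $\mathcal T_i=\M(C_{i-1},b_i)=\M(C_i,-b_i)$. Thus $\M_i=\M(C_i,-2\bar\rho)$ has degree $2a_i$ on the lines of step $i$, and
\[\M_i=\M(C_{i-1},-2s_{\alpha_i}\bar\rho)=\M_{i-1}+2a_i\mathcal T_i .\]
By \eqref{eq:step}, $p_i^*\M_i=p_{i-1}^*\M_{i-1}+2a_iD_i$. Put $\Delta=\sum(1-a_i)D_i$. With \eqref{eq:KD} we obtain
\[-2(K_D+\Delta)=p_d^*(2\mathcal N+\M_d).\]

The walls of $C_d$ through $\mu$ are the translates by $\mu$ of the walls $\{\beta=0\}$ with $\beta$ simple, and $C_d$ lies on their negative sides. So $\M_d$ has degree $-2$ on the corresponding lines. The alcove $C_d$ lies on the positive side of its remaining wall, so there the degree is positive. Hence $2\mathcal N+\M_d$ is the pullback of an ample bundle $\mathcal L$ on $\Gr$.

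It remains to see that $f_*\Delta=0$. The divisor $D_i$ is the Bott--Samelson variety of the word with its $i$th letter deleted. If $f(D_i)$ is a divisor, it is therefore the closure of $\mathcal I\cdot s_{H_i}\mu$, and it meets $X_\mu^\circ$. The $\mathcal I$-orbits in $X_\mu^\circ$ are the preimages of the Bruhat cells in a flag variety of the reductive quotient at $o$. Those of codimension one pass through the points $s_\beta\mu\ne\mu$ with $\beta$ simple. So $s_{H_i}\mu=s_\beta\mu$, which forces $H_i=\{\beta=0\}$ and $a_i=1$.

Pushing forward now gives $-2K_X=\mathcal L|_X$. The divisor $K_D+\Delta-f^*K_X$ is exceptional and $\QQ$-linearly trivial, hence zero.
\end{proof}

\subsection{Variation along an Orbit}
By the proposition and \eqref{eq:snc},
\begin{equation}\label{eq:min}
\mld(X,y)=\min\{A(z):\ f(z)=y\},
\end{equation}
and the minimizing points $z$ correspond bijectively to the divisors that compute $\mld(X,y)$.

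\begin{lem}\label{lem:orbit}
Let $x,y\in X_\lambda^\circ$, with $x$ closed. Then $\mld(X,y)=\mld(X,x)-\dim\overline{\{y\}}$.
\end{lem}

\begin{proof}
Using $\mathcal P$, we may assume that $x$ lies in the $\mathcal I$-orbit $O$ that contains $y$. The orbit map $\mathcal I\to O$ has a section. Hence
\begin{equation}\label{eq:product}
f^{-1}(O)\cong O\times f^{-1}(x),
\end{equation}
compatibly with the $D_i$. Now apply \eqref{eq:min}.
\end{proof}

\section{Local Structure of the Special Fiber}
We prove Prop.~\ref{prp:cone}, starting with $j=0$. Until sect.~\ref{ssec:levi}, we therefore assume in case (B) that $s$ is even.

\subsection{Worst Point}
The worst point is the point of rank zero. Consider the standard affine chart around it in the reduced special fiber of the wedge local model. This chart contains a neighborhood of the worst point of $X(r,s)$ as a closed subvariety.

Let $\mathsf V$ be $k^n$ with a nondegenerate symmetric form in case (A), and $k^{2m}$ with a symplectic form in cases (B) and (C). In cases (A) and (B), by \cite[sect.~5]{PR09}, the chart is
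\[N=\{Y\in\operatorname{End}(\mathsf V)\text{ self-adjoint}:\ Y^2=0,\ \operatorname{rk}Y\le s\}.\]
In case (C), by \cite[sect.~4]{A}, the chart is closed in the variety of pairs $(X_1,X_3)$, consisting of a square matrix and a row vector of size $2m$, such that
\[X_1+JX_1^{\rm t}J=-JX_3^{\rm t}X_3,\quad X_1^2=0,\quad X_3X_1=0,\quad\operatorname{rk}\binom{X_1}{X_3}\le s.\]
Here $J$ is the matrix of the symplectic form, with $J^{\rm t}=-J$ and $J^2=-1$.

A substitution makes these equations homogeneous. Put $B=-JX_3^{\rm t}X_3$ and $Y=X_1-\frac12B$. Since $JB^{\rm t}J=B$, the first equation says that $Y$ is self-adjoint. Since $X_3B=0$, the third says $X_3Y=0$. Then $BY=YB=B^2=0$, so $X_1^2=Y^2$. The rows of $B$ are multiples of $X_3$, so the rank condition is unchanged. With $v=JX_3^{\rm t}$, the variety becomes
\[N=\{(Y,v):\ Y\text{ self-adjoint},\ Y^2=0,\ Yv=0,\ \dim(\im Y+kv)\le s\}.\]
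Thus $N$ is a cone in all three cases. We put $v=0$ in cases (A) and (B).

\subsection{A Vector Bundle}
We use a collapsing in the sense of Kempf; for case (A) compare \cite{Lu}. Let $\mathbb G$ be the Grassmannian of isotropic $s$-planes in $\mathsf V$, with tautological bundle $Q$. Let $\tilde N$ be the total space of the bundle $\mathcal V$ in the following table. The last three columns give line bundles as powers of $\det Q$; we call the last entry $b$.
\[\begin{array}{c|c|c|c|c|c}
&\mathcal V&\operatorname{rk}\mathcal V&\omega_{\mathbb G}&\det\mathcal V&\omega_{\tilde N}\\\hline
\text{(A)}&\operatorname{Sym}^2Q&s(s+1)/2&r-1&s+1&r-s-2\\
\text{(B)}&\wedge^2Q&s(s-1)/2&r+1&s-1&r-s+2\\
\text{(C)}&\wedge^2Q\oplus Q&s(s+1)/2&r&s&r-s
\end{array}\]
In each case $\dim\tilde N=rs$. For a point of $N$, the space $\im Y+kv$ is isotropic, so it lies in an isotropic $s$-plane. Hence the natural map $\tilde N\to N$ is surjective.

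Define a fiberwise homogeneous polynomial $\delta$ on $\tilde N$ as follows. In case (A) it is the determinant, of degree $s$, with values in $(\det Q)^2$. In cases (B) and (C) with $s$ even, it is the Pfaffian of $Y$. In case (C) with $s$ odd, it is the Pfaffian of $(Y,v)\in\wedge^2(Q\oplus k)$. These Pfaffians have degree $\lceil s/2\rceil$ and take values in $\det Q$.

One has $\delta\ne0$ exactly when $\im Y+kv=Q$. So $\{\delta\ne0\}$ maps isomorphically onto the locus of rank $s$ in $N$. It follows that $N$ is irreducible of dimension $rs$, and therefore is an open subset of $X(r,s)$. In particular $N$ is normal, and the complement of the locus of rank $s$ has codimension at least two.

Consequently the class group of $N$ is $\Pic\{\delta\ne0\}$. This is a quotient of $\Pic\mathbb G=\ZZ$ in which the line bundle containing the values of $\delta$ is trivial. So it is finite. In the symplectic cases it is zero, because $\det Q$ generates $\Pic\mathbb G$.

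Likewise, $\delta^b$ in case (A), and $\delta^{2b}$ otherwise, trivializes $\omega^{\otimes2}$ on $\{\delta\ne0\}$. Hence it generates $\omega_N^{[2]}$. A fiber volume form has weight $\operatorname{rk}\mathcal V$ under scaling. So half the degree of this generator is
\[bs/2+\operatorname{rk}\mathcal V\quad\text{in case (A)},\qquad b\lceil s/2\rceil+\operatorname{rk}\mathcal V\quad\text{otherwise}.\]
By the table, this is $\kappa(r,s)$.

\subsection{The Other Points}\label{ssec:levi}
For $j=s$ the point is smooth, and we take $N$ to be a point. For $0<j<s$ we prove a version of the Levi lemma of \cite{MOV}.

Split off from $F^n$ the span of the first $j$ and the last $j$ basis vectors. Adding the fixed summand $(\Lambda_i\cap\langle e_1,\dots,e_j\rangle)\otimes R$ embeds the naive local model of signature $(r-j,s-j)$ into that of signature $(r,s)$. Passing to flat closures gives a closed immersion
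\[X'=X(r-j,s-j)\hookrightarrow X(r,s).\]
It sends the worst point to an $S$-fixed point $x$ of rank $j$. The cocharacter $c\mapsto\operatorname{diag}(c\cdot1_j,1_{n-2j},c^{-1}\cdot1_j)$ fixes $X'$ pointwise. It has no zero weight on $T_xX^\circ_{\mu_j}$, since the roots that occur there do not vanish on $\mu_j$. Thus $T_xX'\cap T_xX^\circ_{\mu_j}=0$.

We can therefore choose $j(n-j)$ local equations of $X'$ in the ambient Grassmannian that restrict to coordinates on the orbit. Their zero locus $Y'$ is a slice at $x$ as in sect.~\ref{ssec:slices}. At $x$, the scheme $Y'\cap X(r,s)$ is normal of dimension
\[rs-j(n-j)=(r-j)(s-j)=\dim X',\]
and it contains $X'$. So it equals $X'$ near $x$. The case $j=0$, applied to $X'$, completes the proof of Prop.~\ref{prp:cone}.\qed

\section{Other Groups and Coweights}
We return to the setting of sect.~3.

\subsection{Folded Galleries}\label{ssec:galleries}
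We use the stratification of Gaussent and Littelmann \cite{GL}. Consider the retraction of the building onto the apartment centered at an alcove $C$. Its fibers are the orbits of the Iwahori subgroup of $C$. Among the chambers containing a given panel, exactly one is sent to the side of the wall that contains $C$. The others form an affine line and are sent to the other side.

Take $C$ so deep in the antidominant chamber that it lies on the negative side of every wall that occurs. Let $S_\nu$ be the set of vertices that retract to $\nu$. For $u\in W_0$, translation by a representative of $u$ turns $D$ into another resolution of $X$, with the same $a_i$, whose galleries start at $uC_0$. We denote it again by $D$.

This resolution is the disjoint union of strata $D_\gamma$, indexed by the retracted galleries $\gamma=(v_0=uC_0,v_1,\dots,v_d)$. A step is a \emph{fold} if $v_i=v_{i-1}$. A fold is called positive or negative according to the side of the wall on which it takes place. Given $g_{i-1}$, the choices for $g_i$ are as follows.
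\[\begin{array}{l|l|c|c}
\text{step $i$}&\text{choices for }g_i&\text{cost}&\text{weight}\\\hline
\text{positive crossing}&\A^1,\text{ not containing }g_{i-1}&0&1\\
\text{negative crossing}&\text{one point, not }g_{i-1}&1&t\\
\text{positive fold}&\A^1,\text{ containing }g_{i-1}&0&(1-t)/(1-t^{a_i})\\
\text{negative fold}&g_{i-1}&a_i&t^{a_i}(1-t)/(1-t^{a_i})
\end{array}\]
Let $\cost(\gamma)$ be the sum of the costs and $\wt(\gamma)$ the product of the weights. By the table, $A(z)\ge\cost(\gamma)$ for all $z\in D_\gamma$. Let $\nu(\gamma)$ be the vertex of $v_d$ that has the type of $\mu$, so that $f(D_\gamma)\subset S_{\nu(\gamma)}$.

\subsection{Lower Bound}
For $w\in W_0$, let $\ell_\epsilon(w)$ be the sum of $\epsilon(\beta)$ over the $\beta>0$ with $w\beta<0$. This weighted length is subadditive. For a wall $H$ of direction $\alpha$ we have
\begin{equation}\label{eq:BFP}
\ell_\epsilon(s_\alpha)+\epsilon(\alpha)\le2a(H),
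\end{equation}
a variant of an inequality in \cite{BFP}. To see this, write $2a(H)=\sum_{\beta>0}\langle\bar\beta,b_H^\vee\rangle$. The terms with $s_\alpha\beta>0$ sum to zero. The remaining terms are positive integers, and the term $\beta=\alpha$ is at least $2\epsilon(\alpha)$.

\begin{lem}\label{lem:cost}
For every $\gamma$ we have $\cost(\gamma)\ge h(\mu-\nu(\gamma))$.
\end{lem}

\begin{proof}
Write $v_i=\phi_iC_i$, where $\phi_i$ lies in the affine Weyl group and has linear part $u_i$. At a crossing $\phi_i=\phi_{i-1}$. At a fold $\phi_i=\phi_{i-1}s_{H_i}$, and the fold is positive if and only if $u_{i-1}\alpha_i<0$.

For an alcove $v$, let $L(v)$ count the walls crossed from $C_0$ to $v$, a crossing of direction $\alpha$ contributing $\pm\epsilon(\alpha)$ according to its sign. Then $L(\nu+wC_0)=2h(\nu)+\ell_\epsilon(w)$ for $\nu\in\mathbb X$ and $w\in W_0$. Put
\[\Theta_i=L(C_i)-L(v_i)+\ell_\epsilon(u_i).\]
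We have $\Theta_0=0$ and $\Theta_d=2h(\mu-\nu(\gamma))$. So it suffices to bound $\Theta_i-\Theta_{i-1}$ by twice the cost of step $i$.

The increment is $0$ at a positive crossing and $2\epsilon(\alpha_i)\le2$ at a negative one. At a fold it is
\begin{equation}\label{eq:fold}
\epsilon(\alpha_i)+\ell_\epsilon(u_{i-1}s_{\alpha_i})-\ell_\epsilon(u_{i-1}).
\end{equation}
For a negative fold this is at most $2a_i$ by \eqref{eq:BFP}. For a positive fold, the strong exchange property shows that $u_{i-1}s_{\alpha_i}$ arises from a reduced word for $u_{i-1}$ by deleting a letter conjugate to $s_{\alpha_i}$. So the increment is at most $0$.
\end{proof}

A minimal gallery from $C_0$ to $\lambda+C_0$ has only positive crossings, so $\eta_\lambda\in S_\lambda$. The lemma and \eqref{eq:min} now give
\begin{equation}\label{eq:lower}
\mld(X,\eta_\lambda)\ge h(\mu-\lambda).
\end{equation}

\subsection{Upper Bound}
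Suppose that $G$ is split or $(G,o)$ is exceptional, and let $\lambda<\mu$. Let $z=\varpi$ in the first case and $z=\sqrt\varpi$ in the second. The rotation $z\mapsto cz$ defines an action of $\Gm$ on $X$. We identify characters of $S\times\Gm$ with affine functions on the apartment, in such a way that the root space of an affine root $\psi$ has rotation weight $\psi(o)$. In the exceptional case the affine roots are then $\pm x_i\pm x_j+\ZZ$, $\pm x_i+\ZZ$ and $\pm2x_i+1+2\ZZ$. In both cases $\bar\alpha=\epsilon(\alpha)\alpha$, so $\bar\rho=h$.

Let $\mathfrak g_y\subset\mathfrak g=\operatorname{Lie}G$ be the parahoric Lie algebra of a vertex $y$. Let $\mathcal D$ be the line bundle on $\Gr$ with fibers
\[\det(\mathfrak g_o/\mathfrak g_o\cap\mathfrak g_y)\otimes\det(\mathfrak g_y/\mathfrak g_o\cap\mathfrak g_y)^{-1}.\]
Its weight at a fixed point $\nu$ is $T_\nu+T'_\nu$, where
\[T_\nu=\sum_{\psi(o)\ge0>\psi(\nu)}\psi,\qquad T'_\nu=\sum_{\psi(o)>0\ge\psi(\nu)}\psi .\]
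Here $T_\nu$ is the weight of the determinant of the tangent space to the $\mathcal P$-orbit. The two sums differ only in the affine roots that vanish at $o$ or at $\nu$. So $T'_\nu-T_\nu$ is the constant $2h(\nu^+)$, where $\nu^+$ is the dominant conjugate of $\nu$.

Thus $\mathcal D\otimes\omega_X^{[2]}$ has the same weight $2h(\mu)$ at all points of $W_0\mu$. Its degree on an $S$-stable curve joining two of these points is therefore zero. By the proof of Prop.~\ref{prp:canonical}, this bundle comes from $\Pic(\Gr)=\ZZ$, so it is trivial. Its weight is then $2h(\mu)$ at every fixed point, and $\omega_X^{[2]}$ has weight $2h(\mu-\lambda)-2T_\lambda$ at $\lambda$.

Embed $X$ in projective space by a power of $\omega_X^{[-2]}$. Choose the slice $Y'$ of sect.~\ref{ssec:slices} to be a $\Gm$-stable linear subspace of a stable affine chart centered at $\lambda$. Let $Z$ be the component of $Y'\cap X$ through $\lambda$. Its tangent space embeds in $\mathfrak g/(\mathfrak g_o+\mathfrak g_\lambda)$, where all rotation weights are negative. So $k[Z]$ is positively graded. By the equivariant product decomposition, $\omega_Z^{[2]}$ has a generator of degree $2h(\mu-\lambda)$ at the vertex.

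Let $g$ be the greatest common divisor of the degrees that occur in $k[Z]$. Then $k(Z)=k(Z)^{\Gm}(y)$, with $y$ homogeneous of degree $g$. The generator is $y^{2h(\mu-\lambda)/g}(dy/y)^{2}$ times a bicanonical form of $k(Z)^{\Gm}$. The $y$-adic valuation is centered at the vertex, and its log discrepancy is $h(\mu-\lambda)/g\le h(\mu-\lambda)$. Taking the product with $U_\lambda$ shows that \eqref{eq:lower} is an equality.

\begin{proof}[End of the proof of Thm.~\ref{thm:bound}]
By Lem.~\ref{lem:orbit}, it suffices to test the singularities at the points $\eta_\lambda$. A terminal variety is smooth in codimension two \cite[sect.~2.2]{Ko}.

If $(G,o)$ is not exceptional, \eqref{eq:lower} reads $\mld(X,\eta_\lambda)\ge\frac12\codim\eta_\lambda$. So $X$ is canonical, and only singular orbits of codimension two can prevent it from being terminal.

In the exceptional case, $h$ takes the value $\frac12$ on one simple coroot $\beta^\vee$ and $1$ on the others. If $0<h(\mu-\lambda)\le1$, then $\mu-\lambda$ is a simple coroot or $2\beta^\vee$. In the latter case $\mu-\beta^\vee$ is dominant as well. Either way, there is an orbit of codimension two with minimal log discrepancy at most $1$, and $X$ is singular along it.
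\end{proof}

\subsection{The Exact Value}
Fix $u\in W_0$. Summing over the galleries of sect.~\ref{ssec:galleries}, define
\begin{equation}\label{eq:chi}
\chi_\mu(t)=\sum_\gamma t^{-\rho(\mu-\nu(\gamma))}\wt(\gamma)\,\ee^{\nu(\gamma)}\ \in\ \QQ(t^{1/2})[\mathbb X].
\end{equation}
The following proof shows that this sum depends neither on $u$ nor on the minimal gallery.

\begin{proof}[Proof of Thm.~\ref{thm:exact}]
Let $D_J^\circ$ be the set of points that lie on $D_i$ exactly for $i\in J$. Take $u=1$ for the moment, and use the retraction centered at $C_0$. For each $\mathcal I$-orbit $O$, it partitions $f^{-1}(O)\cap D_J^\circ$ into iterated bundles with fibers $\A^1$ and $\Gm$. The list of pieces depends only on the apartment. By \eqref{eq:min} and \eqref{eq:product}, the minimal log discrepancies and the numbers of divisors computing them depend only on the affine root system and on $o$, $\mu$, $\lambda$. We may thus assume $k=\mathbb C$.

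Write $[Z]$ for the Hodge--Deligne polynomial of a variety $Z$, and put $t=[\A^1]^{-1}$. For constructible $Z\subset X$, the local stringy invariant
\[I(Z)=t^d\sum_J\,[f^{-1}(Z)\cap D_J^\circ]\prod_{i\in J}\frac{t^{-1}-1}{t^{-a_i}-1}\]
does not depend on the log resolution \cite{Ba,V}. So it takes the same value $I_\lambda$ at all closed points $x\in X_\lambda^\circ$. By the first paragraph, $I_\lambda$ is a rational function of $t^{1/2}$. By \eqref{eq:product}, $I(Z)=[Z]\,I_\lambda$ for $Z\subset X_\lambda^\circ$.

Consider a nonzero term of $I(\{x\})$, with index $J$. Its order in $t$ is $A(z)$, where $z$ is the generic point of a component of maximal dimension of $f^{-1}(x)\cap D_J^\circ$. Its lowest coefficient is the number of such components. Hence no cancellation occurs. We get $\ord I_\lambda=\mld(X,x)$, and the lowest coefficient of $I_\lambda$ counts the divisors that compute this number.

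Macdonald's formula \cite{M} states that
\[P_\lambda(t)=\sum_\nu t^{\rho(\lambda+\nu)}\,[S_\nu\cap X_\lambda^\circ]\,\ee^\nu .\]
It is usually stated as a point count for a split group over a finite field. It applies here because the gallery stratification expresses $[S_\nu\cap X_\lambda^\circ]$, and that count, by one polynomial depending only on $\Sigma$; see \cite{Sch}.

On the other hand, the table gives $I(S_\nu\cap X)=\sum_{\nu(\gamma)=\nu}\wt(\gamma)$, for any $u$. For instance, a positive fold contributes $(1-t)+t^{a_i}(1-t)/(1-t^{a_i})$, which is its weight. Since also $I(S_\nu\cap X)=\sum_\lambda[S_\nu\cap X_\lambda^\circ]\,I_\lambda$, we obtain
\[\chi_\mu(t)=\sum_{\lambda\le\mu}t^{-\rho(\mu+\lambda)}I_\lambda\,P_\lambda(t).\]
The right side involves no choices. Together with Lem.~\ref{lem:orbit}, this proves the formula for the minimal log discrepancy and the count of divisors.

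To compute $\chi_{\mu+\mu'}$, use a minimal gallery for $\mu$ followed by the $\mu$-translate of one for $\mu'$. A retracted gallery consists of a first part ending at some alcove $\nu+wC_0$, followed by the $\nu$-translate of a gallery for $\mu'$ that starts at $wC_0$. The sum over the second parts is $\chi_{\mu'}$, whatever $w$ is. This proves multiplicativity.

If $(G,o)$ is not exceptional, all $c_{\lambda\mu}$ are regular at $t=0$ by \eqref{eq:lower}. Then $\chi_\mu(0)=\sum_\lambda c_{\lambda\mu}(0)\ch V_\lambda$, which gives the criterion for equality.
\end{proof}

\subsection{The Case of Equality}
Let $W_i$ be the fundamental Kirillov--Reshetikhin modules of the untwisted quantum affine algebra with finite root system $\Sigma^\vee$, and let $\omega_i$ be their highest weights.

\begin{prp}\label{prp:KR}
\leavevmode
\begin{enumerate}
\item Let $(G,o)$ be as in case \textup{(B)} or \textup{(C)}, and write $\mu=\sum m_s\mu_s$. Then $\chi_\mu(0)$ is the character of $\bigotimes V_{\mu_s}^{\otimes m_s}$.
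\item Let $G$ be split and simply laced, or non-split and not an odd unitary group. Write $\mu=\sum m_i\omega_i$. Then $\chi_\mu(0)$ is the character of $\bigotimes W_i^{\otimes m_i}$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) For $j<s$, formula \eqref{eq:kappa} gives $\kappa(r-j,s-j)>\frac12(r-j)(s-j)$. By Thm.~\ref{thm:main} and the criterion just proved, $\chi_{\mu_s}(0)=\ch V_{\mu_s}$. Now use multiplicativity.

(2) For these groups the root system of the reductive quotient at $o$ is dual to $\Sigma$, so $a_i$ is the height of $\alpha_i$. The value $\chi_\mu(0)$ is the sum of $\ee^{\nu(\gamma)}$ over the $\gamma$ for which Lem.~\ref{lem:cost} is an equality. Take $u$ to be the longest element $w_0$, and put $w_i'=w_0u_i$. By \eqref{eq:fold}, equality means that at each fold
\[\ell(w'_i)=\ell(w'_{i-1})+1\qquad\text{or}\qquad\ell(w'_i)=\ell(w'_{i-1})+1-2\operatorname{ht}(\alpha_i).\]
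In other words, the folds $i_1<\dots<i_l$ define a path from $1$ in the quantum Bruhat graph of $\Sigma^\vee$. Moreover $\nu(\gamma)=w_0s_{H_{i_1}}\cdots s_{H_{i_l}}\mu$.

Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS} prove, for the lexicographic minimal gallery, that the sum of $\ee^{s_{H_{i_1}}\cdots s_{H_{i_l}}\mu}$ over these sets of folds is the character of $\bigotimes W_i^{\otimes m_i}$. (Their alcove path is the negative of ours.) This character is invariant under $w_0$, and the assertion follows.
\end{proof}

\end{document}
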